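\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\fl}{\mathfrak{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dim}{Dim_H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Macroscopic Hausdorff dimension of the peaks and valleys\\ of the Airy processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

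\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the four formulas of Bhattacharjee and Pu \cite{BP25} for the macroscopic Hausdorff dimension of the level sets of the Airy processes. All four come from one second moment argument. For the Airy$_2$ process, the key is a two-point inequality, valid at every level, which follows from positivity of the operators in the extended Airy kernel. For the Airy$_1$ process, Hadamard's inequality is enough.
\end{abstract}

\bigskip

\noindent{\it MSC 2020 subject classification: 60G10, 60G70, 60K35, 28A80.}\\
\noindent{\it Keywords: Airy processes, macroscopic Hausdorff dimension, Fredholm determinant, second moment method.}

\section{Introduction}

The Airy$_1$ process $\ca_1$ of Sasamoto \cite{Sas05} and the Airy$_2$ process $\ca_2$ of Pr\"ahofer and Spohn \cite{PS02} are the stationary processes that describe flat and curved interfaces in the KPZ universality class. Pu \cite{Pu23} and Basu and Bhattacharjee \cite{BaB24} found the almost sure growth rates of their extrema. Peaks that exceed a fraction $\gamma$ of the maximal rate form the upper level sets
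\begin{align*}
\mathcal{U}_1(\gamma)&:=\left\{t>\e: \ca_1(t)> \tfrac{\gamma}{2}((3\log t)/2)^{2/3} \right\},\\
\mathcal{U}_2(\gamma)&:=\left\{t>\e: \ca_2(t)> \gamma((3\log t)/4)^{2/3} \right\}.
\end{align*}
Bhattacharjee and Pu \cite{BP25} computed their macroscopic Hausdorff dimension $\Dim$, in the sense of Barlow and Taylor \cite{BaT89,BaT92}.

\begin{theorem}[{\cite[Theorem 1.1]{BP25}}]\label{th:U}
For every $\gamma\in(0,1)$,
\begin{align}
\Dim(\mathcal{U}_1(\gamma))&=1-\gamma^{3/2}\quad\text{a.s.},\label{eq:U1}\\
\Dim(\mathcal{U}_2(\gamma))&=1-\gamma^{3/2}\quad\text{a.s.}\label{eq:U2}
\end{align}
\end{theorem}

They did the same for the valleys, that is, for the lower level sets
\begin{align*}
\mathcal{L}_1(\gamma)&:=\left\{t>\e: \ca_1(t)< -\gamma(3\log t)^{1/3} \right\},\\
\mathcal{L}_2(\gamma)&:=\left\{t>\e: \ca_2(t)< -\gamma(12\log t)^{1/3} \right\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.2]{BP25}}]\label{th:L}
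For every $\gamma\in(0,1)$,
\begin{align}
\Dim(\mathcal{L}_1(\gamma))&=1-\gamma^{3}\quad\text{a.s.},\label{eq:L1}\\
\Dim(\mathcal{L}_2(\gamma))&=1-\gamma^{3}\quad\text{a.s.}\label{eq:L2}
\end{align}
\end{theorem}

The purpose of this note is to prove both theorems more simply. The lower bounds in \cite{BP25} use the thickness criterion of Khoshnevisan, Kim and Xiao \cite[Proposition 4.4]{KKX17}, which asks the level set to meet \emph{every} block of a certain partition. For $\ca_1$ this is verified through association and the covariance estimate of Basu, Busani and Ferrari \cite{BBF23}. For $\ca_2$, whose correlations decay only polynomially, it takes two separate constructions in exponential last passage percolation. These rely on geodesic localization and on sharp estimates for passage times, several of them from \cite{BaB24}.

We keep the blocks of \cite{KKX17}, but ask the level set to meet only \emph{half} of them. Chebyshev's inequality then suffices, and only two-point distributions are needed. The main step is the inequality
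\begin{equation}\label{eq:key}
0\le \P\{\ca_2(0)\le s,\ \ca_2(t)\le s\}-F_2(s)^2\le \frac{F_2(s)}{t}\int_s^\infty \Ai(x)^2\,\d x
\qquad (s\in\R,\ t>0),
\end{equation}
where $F_2$ is the GUE Tracy--Widom distribution function. The decay in $t$ is slow, but the coefficient of $1/t$ has the exact exponential order of the Tracy--Widom tail at \emph{both} ends: the integral supplies it as $s\to+\infty$, and $F_2(s)$ supplies it as $s\to-\infty$. So \eqref{eq:key} handles peaks and valleys together.

We take from the literature the two-point determinantal formulas, the Tracy--Widom tails and, for the upper bounds only, basic properties of the directed landscape. No estimate from \cite{BP25,BaB24,BBF23,Pu23} is used.

Several of our steps have precedents. Pu \cite[Section 4]{Pu23} applied Chebyshev's inequality to the time that $\ca_1$ spends above a high level, for a restricted range of levels. Widom \cite{Wid04} factored the diagonal blocks out of the two-point determinant of $\ca_2$ in order to expand it as $t\to\infty$ at fixed levels. Our proof of \eqref{eq:key} starts in the same way and then uses operator inequalities, which are uniform in the level; we have not found \eqref{eq:key} in the literature. For $\ca_1$, far sharper decorrelation and upper tail estimates than ours are known \cite{BBF23,CP26a,CP26b}, and conjugating its kernel is a standard step \cite{BFP07}. In Section \ref{sec:land} we compare an interval with a single point just before or just after it, a familiar device in last passage percolation (see, e.g., \cite{BSS14}).

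\section{Preliminary}\label{sec:pre}

Let $E\subset[\e,\infty)$, $\rho>0$ and $n\ge1$. Write $\nu^n_\rho(E)$ for the infimum of $\sum_i(r_i/\e^n)^\rho$ over all finite covers of $E\cap[\e^n,\e^{n+1})$ by intervals of lengths $r_i\ge1$. Then
\[
\Dim(E):=\inf\Big\{\rho>0:\ \sum_{n\ge1}\nu_\rho^n(E)<\infty\Big\}.
\]
Both theorems will be deduced from the following criterion.

\begin{proposition}\label{prop:crit}
Let $X$ be a stationary process with continuous paths, and let $a,b>0$. Suppose that, as $x\to\infty$,
\begin{align}
p(x):=\P\{X(0)>x\}&=\e^{-(a+o(1))x^b},\tag{A}\label{A}\\
\P\Big\{\max_{0\le t\le1}X(t)>x\Big\}&\le \e^{-(a+o(1))x^b},\tag{B}\label{B}\\
\sup_{t\ge1}\ t\,\Cov\big(\one_{\{X(0)>x\}},\one_{\{X(t)>x\}}\big)&\le \e^{-(a+o(1))x^b}.\tag{C}\label{C}
\end{align}
Then, for every $\gamma\in(0,1)$, the set
\[
E:=\big\{t>\e: X(t)>\gamma(a^{-1}\log t)^{1/b}\big\}
\]
satisfies $\Dim(E)=1-\gamma^b$ a.s.
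\end{proposition}

\begin{proof}
Put $\alpha=\gamma^b$ and $x_n=\gamma(n/a)^{1/b}$. On $[\e^n,\e^{n+1})$ the threshold defining $E$ lies between $x_n$ and $x_{n+1}$. At either of these levels, the right sides of \eqref{A}--\eqref{C} equal $\e^{-\alpha n+o(n)}$.

\smallskip
\emph{Upper bound.} Cover $[\e^n,\e^{n+1})$ by at most $\e^{n+1}$ unit intervals, and let $W_n$ be the number of them on which $X$ exceeds $x_n$ somewhere. Then $\nu_\rho^n(E)\le \e^{-\rho n}W_n$, and $\E W_n\le \e^{(1-\alpha)n+o(n)}$ by \eqref{B}. Hence $\sum_n\nu^n_\rho(E)<\infty$ a.s.\ for each $\rho>1-\alpha$.

\smallskip
\emph{Lower bound.} Fix $\theta\in(\alpha,1)$. For large $n$, put $\ell=\lceil \e^{\theta n}\rceil$ and $m=\lfloor \e^n/\ell\rfloor$, and place $m$ consecutive half-open blocks of length $\ell$ inside $[\e^n,\e^{n+1})$. Given a block $[y,y+\ell)$, let
\[
N=\#\{k\in\{0,\dots,\ell-1\}: X(y+k)>x_{n+1}\}.
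\]
The block meets $E$ if $N>0$. By \eqref{A}, \eqref{C} and stationarity,
\[
\E N=\ell\,\e^{-\alpha n+o(n)},\qquad
\Var N\le \ell\Big(1+2\sum_{k=1}^{\ell}\frac1k\Big)\e^{-\alpha n+o(n)}=\ell\,\e^{-\alpha n+o(n)}.
\]
Chebyshev's inequality gives $\P\{N=0\}\le \e^{-(\theta-\alpha)n+o(n)}$, and this probability is the same for all blocks. By Markov's inequality, the probability that more than half of the blocks have $N=0$ is at most twice this bound, which is summable in $n$. So, almost surely, $E$ meets at least $m/2$ blocks for all large $n$.

Take such an $n$, any $\rho\in(0,1-\theta]$, and a cover of $E\cap[\e^n,\e^{n+1})$ by intervals of lengths $r_i\ge1$. If some $r_i>\e^n$, then $\sum_i(r_i/\e^n)^\rho\ge1$. Otherwise the $i$th interval meets at most $r_i/\ell+2\le 3r_i^{1-\theta}$ blocks, and therefore
\[
\sum_i (r_i/\e^n)^{\rho}\ \ge\ \e^{-(1-\theta)n}\sum_i r_i^{1-\theta}\ \ge\ \frac m6\,\e^{-(1-\theta)n}=\frac16+o(1).
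\]
Thus $\sum_n\nu_\rho^n(E)=\infty$ for all such $\rho$, and $\Dim(E)\ge1-\theta$ a.s. Now let $\theta\downarrow\alpha$ along a sequence.
\end{proof}

We next collect what we need about the Airy processes; see the survey \cite{QR14}. Both are stationary and have continuous paths \cite{PS02,QR13}. Their one-point distribution functions are continuous and given by
\[
\P\{\ca_1(0)\le s\}=F_1(2s),\qquad \P\{\ca_2(0)\le s\}=F_2(s),
\]
where $F_1$ is the GOE Tracy--Widom distribution function. As $x\to\infty$ (see \cite{BBD08}),
\begin{align*}
1-F_1(x)&=\e^{-(\frac23+o(1))x^{3/2}}, & F_1(-x)&=\e^{-(\frac1{24}+o(1))x^{3}},\\
1-F_2(x)&=\e^{-(\frac43+o(1))x^{3/2}}, & F_2(-x)&=\e^{-(\frac1{12}+o(1))x^{3}}.
\end{align*}
Hence \eqref{A} holds for the four processes below, and in each case the set $E$ of Proposition \ref{prop:crit} is the indicated level set.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
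\begin{array}{c|cccc}
X&\ca_1&-\ca_1&\ca_2&-\ca_2\\ \hline
a&4\sqrt2/3&1/3&4/3&1/12\\
b&3/2&3&3/2&3\\
E&\mathcal{U}_1(\gamma)&\mathcal{L}_1(\gamma)&\mathcal{U}_2(\gamma)&\mathcal{L}_2(\gamma)
\end{array}
\end{equation}
The next lemma is proved in Section \ref{sec:land}.

\begin{lemma}\label{lem:B}
Condition \eqref{B} holds in all four cases of \eqref{eq:table}.
\end{lemma}

This leaves condition \eqref{C}. For $i=1,2$, define
\[
\Gamma_i(s,t):=\P\{\ca_i(0)\le s,\ \ca_i(t)\le s\}-\P\{\ca_i(0)\le s\}^2 .
\]
Passing to complements does not change the covariance of two events, so for $X=\pm\ca_i$ the covariance in \eqref{C} equals $\Gamma_i(\pm x,t)$. For $t>0$, the defining formulas of the Airy processes read
\begin{equation}\label{eq:det}
\P\{\ca_i(0)\le s\}=\det(I-K_{11}),\qquad
\P\{\ca_i(0)\le s,\ \ca_i(t)\le s\}=\det\left(I-\begin{pmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{pmatrix}\right),
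\end{equation}
where each $K_{jk}$ is a kernel on $(s,\infty)^2$ and the determinants are given by their Fredholm series. For $\ca_1$ (see \cite{Sas05,BFPS07}),
\begin{equation}\label{eq:K1}
\begin{aligned}
K_{11}(x,y)=K_{22}(x,y)&=\Ai(x+y),\\
K_{12}(x,y)&=\Ai(x+y+t^2)\,\e^{t(x+y)+2t^3/3}-(4\pi t)^{-1/2}\e^{-(x-y)^2/(4t)},\\
K_{21}(x,y)&=\Ai(x+y+t^2)\,\e^{-t(x+y)-2t^3/3}.
\end{aligned}
\end{equation}
For $\ca_2$ (see \cite{PS02}),
\begin{equation}\label{eq:K2}
\begin{aligned}
K_{11}(x,y)=K_{22}(x,y)&=\int_0^\infty\Ai(x+\lambda)\Ai(y+\lambda)\,\d\lambda,\\
K_{12}(x,y)&=-\int_{-\infty}^0\e^{t\lambda}\Ai(x+\lambda)\Ai(y+\lambda)\,\d\lambda,\\
K_{21}(x,y)&=\int_0^\infty\e^{-t\lambda}\Ai(x+\lambda)\Ai(y+\lambda)\,\d\lambda.
\end{aligned}
\end{equation}

Below, $c$ denotes an absolute positive constant that may change from line to line. We use two classical facts about the Airy function. First,
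\begin{equation}\label{eq:Ai}
|\Ai(w)|\le c\,\e^{-\frac23 w_+^{3/2}}\qquad(w\in\R),
\end{equation}
where $w_+=\max(w,0)$. Second, the Airy transform $f\mapsto\int\Ai(x+\cdot)f(x)\,\d x$ is an isometry of $L^2(\R)$, since the Fourier transform of $\Ai$ has modulus one.

\section{Macroscopic Hausdorff dimension of the Airy$_1$ process}

For large $t$ the kernel $K_{21}$ in \eqref{eq:K1} is tiny, and without it the two-point determinant would factor. A crude form of this observation is all we need.

\begin{lemma}\label{lem:A1}
There is a constant $c_0\ge2$ such that $|\Gamma_1(s,t)|\le \e^{-t}$ whenever $s\in\R$ and $t\ge c_0\e^{2|s|}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ai} and Young's inequality $\tau w\le\frac13\tau^3+\frac23w_+^{3/2}$, we have $|\Ai(w)|\le c\,\e^{\tau^3/3-\tau w}$ for all $\tau>0$. Write $x=s+u$ and $y=s+v$ with $u,v>0$. Take $\tau=1$ in the diagonal kernels of \eqref{eq:K1} and $\tau=t$ in the other two. Since $t\ge2$ and $t^2\ge12|s|$, we get
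\[
|K_{11}|=|K_{22}|\le c\,\e^{2|s|-u-v},\qquad |K_{12}|\le c,\qquad
|K_{21}|\le c\,\e^{-2t(x+y)-4t^3/3}\le c\,\e^{-t^3-u-v}.
\]

For complex $z$ with $|z|\le\e^{t^3}$, let $K^z$ be the matrix kernel with $K_{21}$ replaced by $zK_{21}$, and consider its Fredholm series
\[
g(z)=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{j\in\{1,2\}^n}\int_{(s,\infty)^n}\det\big[K^z_{j_kj_l}(x_k,x_l)\big]_{k,l=1}^n\,\d x_1\cdots\d x_n .
\]
Multiply $K^z_{jk}(x,y)$ by $\omega_j(u)/\omega_k(v)$, where $\omega_1(u)=\e^{-u}$ and $\omega_2\equiv1$. This changes none of the determinants in the series, and afterwards all four kernels are bounded by $M\e^{-u}$, with $M=c\,\e^{2|s|}$. By Hadamard's inequality, the $n$th term is at most $n^{n/2}(2M)^n/n!$ in modulus. So $g$ is analytic in the disc $|z|<\e^{t^3}$. Using $n^n\le\e^nn!$ and the Cauchy--Schwarz inequality,
\[
|g(z)|\le\sum_{n\ge0}2^{-n/2}\,\frac{(8\e M^2)^{n/2}}{\sqrt{n!}}\le\sqrt2\,\e^{4\e M^2}\le\tfrac12\e^{t^2},
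\]
where the last step holds if $c_0$ is large enough.

At $z=0$ every matrix in the series is block triangular after reordering the indices, so $g(0)=\det(I-K_{11})\det(I-K_{22})$. Thus $\Gamma_1(s,t)=g(1)-g(0)$ by \eqref{eq:det}. The Schwarz lemma, applied to $g-g(0)$, yields $|\Gamma_1(s,t)|\le\e^{t^2-t^3}\le\e^{-t}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:U1} and \eqref{eq:L1}]
By Proposition \ref{prop:crit} and Lemma \ref{lem:B}, it is enough to check \eqref{C} for $X=\pm\ca_1$. Put $t_0=c_0\e^{2x}$. For $t\le t_0$ we bound the covariance by $p(x)$, and for $t\ge t_0$ we use Lemma \ref{lem:A1}. This gives
\[
\sup_{t\ge1}\,t\,\Gamma_1(\pm x,t)\le\max\big\{t_0\,p(x),\ t_0\,\e^{-t_0}\big\}.
\]
The first term is $\e^{-(a+o(1))x^b}$ because $b>1$, and the second is doubly exponentially small in $x$.
\end{proof}

\section{Macroscopic Hausdorff dimension of the Airy$_2$ process}

Set $\Phi(s):=\int_s^\infty\Ai(x)^2\,\d x$. This function is decreasing, and \eqref{eq:Ai} shows that, as $x\to\infty$,
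\begin{equation}\label{eq:Phi}
\Phi(x)\le\e^{-(\frac43+o(1))x^{3/2}},\qquad \Phi(-x)=O(x).
\end{equation}
We now prove \eqref{eq:key}. For the standard properties of determinants of trace class perturbations of the identity, see \cite[Chapter 3]{Sim05}.

\begin{proposition}\label{prop:A2}
For all $s\in\R$ and $t>0$, we have $0\le\Gamma_2(s,t)\le F_2(s)\Phi(s)/t$.
\end{proposition}

\begin{proof}
For measurable $\varphi:\R\to[0,1]$, define a nonnegative operator $T[\varphi]$ on $L^2(s,\infty)$ by
\[
\langle f,T[\varphi]f\rangle=\int_\R\varphi(\lambda)\,\Big|\int_s^\infty\Ai(x+\lambda)f(x)\,\d x\Big|^2\d\lambda .
\]
It is additive and increasing in $\varphi$, and $T[1]=I$ because the Airy transform is an isometry. Its trace is $\int\varphi(\lambda)\Phi(s+\lambda)\,\d\lambda$. By \eqref{eq:K2} and \eqref{eq:Phi}, the operators
\[
K_{11}=T[\one_{\lambda>0}],\qquad B:=K_{21}=T[\e^{-t\lambda}\one_{\lambda>0}],\qquad C:=-K_{12}=T[\e^{t\lambda}\one_{\lambda\le0}]
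\]
are of trace class. Put $D:=I-K_{11}=T[\one_{\lambda\le0}]$. Comparing the functions $\varphi$, we find
\begin{equation}\label{eq:order}
0\le C\le D,\qquad 0\le B\le I-D,\qquad \tr B\le\Phi(s)/t .
\end{equation}

Since $\det D=F_2(s)>0$, the operator $D$ is invertible. Let $\tilde B=D^{-1/2}BD^{-1/2}$ and $\tilde C=D^{-1/2}CD^{-1/2}$. Taking a Schur complement in \eqref{eq:det},
\begin{align*}
\P\{\ca_2(0)\le s,\ \ca_2(t)\le s\}=\det\begin{pmatrix}D&C\\-B&D\end{pmatrix}
&=\det D\,\det(D+BD^{-1}C)\\
&=(\det D)^2\det\big(I+\tilde B^{1/2}\tilde C\tilde B^{1/2}\big).
\end{align*}
By \eqref{eq:order} we have $0\le\tilde C\le I$, so the last determinant lies between $1$ and $\det(I+\tilde B)=\det(D+B)/\det D$. Therefore
\[
0\le\Gamma_2(s,t)\le F_2(s)\,\big(\det(D+B)-\det D\big).
\]

For $u\in[0,1]$, the operator $S_u=D+uB$ satisfies $D\le S_u\le I$. Its determinant is a product of eigenvalues in $(0,1]$, so it is at most the smallest one, which is $\|S_u^{-1}\|^{-1}$. Consequently,
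\[
\frac{\d}{\d u}\det S_u=\det S_u\,\tr(S_u^{-1}B)\le\tr B\le\frac{\Phi(s)}{t}.
\]
Integrating over $u\in[0,1]$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:U2} and \eqref{eq:L2}]
Again only \eqref{C} needs checking. By Proposition \ref{prop:A2} and \eqref{eq:Phi}, uniformly in $t>0$,
\[
t\,\Gamma_2(x,t)\le\Phi(x)\le\e^{-(\frac43+o(1))x^{3/2}},\qquad
t\,\Gamma_2(-x,t)\le F_2(-x)\Phi(-x)\le\e^{-(\frac1{12}+o(1))x^3}.
\]
These are the bounds \eqref{C} for $X=\ca_2$ and $X=-\ca_2$, respectively.
\end{proof}

\section{An estimate in the directed landscape}\label{sec:land}

It remains to prove Lemma \ref{lem:B}. The directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV22} is a random continuous function $\fl(x,s;y,t)$ of $x,y\in\R$ and $s<t$. Put
\[
h_1(t,y):=\sup_{x\in\R}\fl(x,0;y,t),\qquad h_2(t,y):=\fl(0,0;y,t).
\]
We use the following known facts.

\begin{enumerate}
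\item[(i)] The processes $y\mapsto 2^{-1/3}h_1(1,2^{2/3}y)$ and $y\mapsto h_2(1,y)+y^2$ are the Airy$_1$ and Airy$_2$ processes. For $h_2$ this is part of the construction in \cite{DOV22}. The process $h_1$ is the KPZ fixed point with flat initial data \cite{NQR20}, whose law at time one is identified in \cite[(4.15)]{MQR21}.

\item[(ii)] Almost surely, $h_i(t,y)\ge h_i(s,x)+\fl(x,s;y,t)$ for all $x,y$ and $0<s<t$. Also, $h_i(t,0)$ has the law of $t^{1/3}h_i(1,0)$. These are immediate from the metric composition law and the scale invariance of $\fl$ \cite[Definition 10.1 and Lemma 10.2]{DOV22}.

\item[(iii)] There are a constant $d>0$ and a random variable $\Xi$, with $\P\{\Xi>m\}\le c\,\e^{-dm^{3/2}}$ for all $m>0$, such that
\[
\Big|\fl(x,s;y,s+\vep)+\frac{(x-y)^2}{\vep}\Big|\le\Xi\,\vep^{1/3}\log^{4/3}(16/\vep)
\]
whenever $0<\vep\le\frac12$ and $\|(x,s,y,s+\vep)\|_2\le2$. This is \cite[Corollary 10.7]{DOV22} restricted to a bounded set.
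\end{enumerate}

The estimate (iii) has no sharp constants. We apply it over a time so short that the error is negligible, and the sharp constant in \eqref{B} then comes from \eqref{A}.

\begin{proof}[Proof of Lemma \ref{lem:B}]
Let $X=\pm\ca_i$, with $\ca_i$ realized as in (i). Let $x$ be large and set $\vep=x^{-12}$. By (ii), for all $y\in[0,\vep]$,
\[
h_i(1-\vep,0)+\fl(0,1-\vep;y,1)\ \le\ h_i(1,y)\ \le\ h_i(1+\vep,0)-\fl(y,1;0,1+\vep).
\]
On the event $G=\{\Xi\le\vep^{-1/4}\}$, (iii) bounds both $\fl$-terms in absolute value by $\vep+\vep^{1/12}\log^{4/3}(16/\vep)$, which is at most $1$ for large $x$. Put $\kappa_1=2^{-1/3}$ and $\kappa_2=1$. Since $2^{2/3}\le2$ and $y^2\le1$, it follows from (i) that
\[
\max_{0\le y\le\vep/2}X(y)\le\pm\kappa_i\,h_i(1\pm\vep,0)+2\qquad\text{on }G,
\]
with the same choice of sign as in $X=\pm\ca_i$. By (ii), $\pm\kappa_ih_i(1\pm\vep,0)$ has the law of $(1\pm\vep)^{1/3}X(0)$. By (iii), $\P(G^c)\le c\,\e^{-dx^{9/2}}$. Covering $[0,1]$ by $\lceil2/\vep\rceil$ intervals of length $\vep/2$ and using stationarity, we obtain
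\[
\P\Big\{\max_{0\le y\le1}X(y)>x\Big\}\le\lceil2x^{12}\rceil\left[p\Big(\frac{x-2}{1+\vep}\Big)+c\,\e^{-dx^{9/2}}\right].
\]
The right side equals $\e^{-(a+o(1))x^b}$, by \eqref{A} and because $b\le3<9/2$.
\end{proof}

This completes the proofs of Theorems \ref{th:U} and \ref{th:L}.

\end{document}
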